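\documentclass[11pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\title{Parking on the integers: a short proof by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\maketitle

\begin{abstract}
Each integer independently holds a car with probability $p$ and a parking space otherwise, and every car follows a simple random walk until it finds a free space. Przykucki, Roberts and Scott showed that the expected journey length up to time $t$ has order $t^{3/4}$, within a logarithmic factor, when $p=1/2$, and stays bounded when $p<1/2$. We give a short, self-contained proof of both results, in the sharp forms $\Theta(t^{3/4})$ and $\Theta((1-2p)^{-3})$ recently obtained by Bou-Rabee and Panagiotis. Earlier proofs compare the parking process with other processes. We work with the original process only, and count the cars between consecutive free spaces.
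\end{abstract}

\section{Introduction}
\label{sec:intro}

In the classical parking problem of Konheim and Weiss \cite{KW}, cars enter a one-way street at random places and take the first free space they come to. Damron, Gravner, Junge, Lyu and Sivakoff \cite{DGJLS} introduced a version in which the routes are random as well. On $\bZ$ it runs as follows. Each site independently starts with a car, with probability $p$, or with a space that can hold one car, with probability $1-p$. The cars perform independent simple symmetric random walks in discrete time, and each stops for good when it obtains a free space. Close relatives of this model include the particle--hole model \cite{CRS} and two-type annihilating random walks \cite{BL}.

Let $\tau$ be the time at which the car starting at $0$ parks, with $\tau=0$ if there is no such car. The model has a phase transition at $p=1/2$ \cite{DGJLS}, and Przykucki, Roberts and Scott \cite{PRS} proved the following estimates at and below this point.

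\begin{thm}[\cite{PRS}]\label{thm:PRS}
If $p=1/2$, then there are constants $c,C>0$ such that, for $t\ge2$,
\[
c\,t^{3/4}(\log t)^{-1/4}\le \bE[\min\{\tau,t\}]\le C\,t^{3/4}.
\]
If $p<1/2$, then $\bE[\tau]$ is finite, and it is $O((1/2-p)^{-6})$ as $p\nearrow1/2$.
\end{thm}

Their upper bound at $p=1/2$ rebuilds the model from stacks of instructions, shows that cars gain nothing on average by passing up free spaces, and then allocates spaces by a queueing algorithm. Their lower bound uses a process in which cars are removed and swapped. Johnson, Junge, Lyu and Sivakoff \cite{JJLS}, working in continuous time, gave different proofs and found the subcritical exponent $3$. For the upper bounds they split the system in two and release the cars one at a time. For the lower bounds, which lose a logarithmic factor, they pass to a torus. Bou-Rabee and Panagiotis \cite{BP} recently determined the exact orders in every dimension. They write the stack model as a divisible sandpile plus a martingale-type error, bound the moments of the error, and apply growth estimates for the sandpile from a companion paper \cite{BP2}.

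Here we prove the sharp one-dimensional bounds directly, without any auxiliary dynamics. The two theorems below together contain Theorem~\ref{thm:PRS}. Apart from the explicit constants, their statements are already in \cite{BP}; our contribution is the proof.

\begin{thm}\label{thm:critical}
If $p=1/2$, then for every integer $t\ge1$,
\[
\tfrac1{36}\,t^{3/4}\le\bE[\min\{\tau,t\}]\le46\,t^{3/4}.
\]
\end{thm}

\begin{rem}
It follows that $\bP[\tau>t]=\Theta(t^{-1/4})$ when $p=1/2$. The upper bound is Markov's inequality. For the lower bound, fix an integer $K$ with $K^{3/4}/36\ge47$ and note that
\[
Kt\,\bP[\tau>t]\ge\bE[\min\{\tau,Kt\}]-\bE[\min\{\tau,t\}]\ge t^{3/4}.
\]
\end{rem}

\begin{thm}\label{thm:subcritical}
There is a constant $C$ such that $\bE[\tau]\le C(1-2p)^{-3}$ for all $p<1/2$. Moreover, $\bE[\tau]=\Theta((1-2p)^{-3})$ as $p\nearrow1/2$.
\end{thm}

Both upper bounds come from a single inequality.

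\begin{prop}\label{prop:doubling}
If $p\le1/2$, then for every integer $t\ge1$,
\[
\bP[\tau>2t]\le\tfrac14\,\bP[\tau>t]+8\,t^{-1/4}e^{-(1-2p)^2\sqrt t/16}.
\]
\end{prop}

The reason is as follows. The spaces that are still free at time $2t$ have never been visited, so they cut $\bZ$ into blocks that have exchanged no cars. The number of cars still driving in a block is therefore exactly its initial surplus of cars over spaces. For blocks of length at least $\sqrt t/4$, this surplus is typically $O(t^{-1/4})$ per site. A car in a shorter block has hardly moved between times $t$ and $2t$, and this has probability at most $1/4$ whatever happened up to time $t$.

The closest precedent is the busy subgraph lemma of \cite[Lemma 4.12]{DGJLS}, which places the path of an unparked car in a connected set with at least as many cars as spaces. It was combined with exit time estimates in \cite{DGJLS,DLS} to study the subcritical phase. Our argument reaches $p=1/2$ because it uses the size of the surplus as well as its sign. We spread the surplus over the block by mass transport, much as \cite{JJLS} spread it over a torus for their lower bound.

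For the lower bounds we exploit fluctuations of the initial surplus, as do \cite{BL,PRS,JJLS}. Like \cite{BP}, we average over the walks with the initial configuration held fixed, which avoids the logarithmic loss. A quadratic weight, a device familiar from aggregation models \cite{LevP}, reduces this step to one application of optional stopping.

Section~\ref{sec:model} sets up the model and counts the cars in a block. Section~\ref{sec:bounds} contains two estimates on the initial configuration. We bound $\bE[\min\{\tau,t\}]$ from above in Section~\ref{sec:upper} and from below in Section~\ref{sec:lower}, which proves Theorem~\ref{thm:critical}. Section~\ref{sec:sub} reads off Theorem~\ref{thm:subcritical} from the same bounds, and Section~\ref{sec:further} discusses extensions.

From now on $p\le1/2$ and $\eps=1-2p$, and $t$ is a positive integer. We write $a\wedge b=\min\{a,b\}$ and $a^+=\max\{a,0\}$. An interval $I$ is a set of consecutive integers, and its length $|I|$ is its number of elements.

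\section{Model specifics and blocks}
\label{sec:model}

\begin{defn}
For each $v\in\bZ$ take a sign $\eta(v)$ with $\bP[\eta(v)=1]=p$, a simple symmetric random walk $(X^v_s)_{s\ge0}$ started at $v$, and uniform random variables $(U^v_s)_{s\ge1}$ on $[0,1]$, all independent. Site $v$ starts with a car if $\eta(v)=1$ and with a space if $\eta(v)=-1$. Car $v$ follows $X^v$ until it parks. Whenever one or more cars reach a free space at time $s$, the one with the least $U^v_s$ parks there, and the space is no longer free.

Let $\tau^v$ be the parking time of car $v$, with $\tau^v=0$ if $v$ is a space and $\tau^v=\infty$ if the car never parks. Thus $\tau=\tau^0$. Car $v$ is \emph{active} at time $t$ if $\tau^v>t$.
\end{defn}

The law of the process is translation invariant. Let $\cF_s$ be generated by $\eta$ together with the walks and uniform variables up to time $s$. Each $\tau^v$ is a stopping time for this filtration, and the increments of the walks after time $s$ are independent of $\cF_s$. We write $\eta(I)=\sum_{v\in I}\eta(v)$ for the initial surplus of a finite interval $I$. Note that $\bE[\eta(v)]=-\eps$.

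\begin{defn}
A \emph{block} at time $t$ is a maximal interval containing no space that is free at time $t$. We write $I_t(v)$ for the block containing $v$, with $I_t(v)=\emptyset$ if $v$ is a free space.
\end{defn}

Almost surely all blocks are finite. Indeed, runs of $2t+1$ consecutive spaces occur arbitrarily far out in both directions, and no car can reach the middle of such a run by time $t$.

\begin{lem}\label{lem:block}
Let $I$ be a block at time $t$. The cars starting in $I$ stay in $I$ up to time $t$, and exactly $\eta(I)$ of them are active at time $t$.
\end{lem}

\begin{proof}
The two sites adjacent to $I$ are free spaces at time $t$, so no car has visited them. Cars move in steps of $\pm1$, so none has entered or left $I$. Every space in $I$ is taken. Hence the number of cars from $I$ that have parked equals the number of spaces in $I$, and the remaining $\eta(I)$ cars are active.
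\end{proof}

\section{Probabilistic bounds}
\label{sec:bounds}

Besides optional stopping, we use four textbook facts.
\begin{itemize}
\item \emph{Hoeffding's lemma.} If $|Z|\le1$, then $\bE[e^{\lambda(Z-\bE[Z])}]\le e^{\lambda^2/2}$ for all real $\lambda$.
\item \emph{Ville's inequality.} A nonnegative supermartingale started at $1$ ever reaches $[b,\infty)$ with probability at most $1/b$.
\item \emph{Khintchine's inequality.} If the $\xi_i$ are finitely many independent uniform signs and the $a_i$ are real, then $\bE|\sum a_i\xi_i|\ge(\frac13\sum a_i^2)^{1/2}$.
\item Each value of a $t$-step simple symmetric random walk has probability at most $2^{-t}\binom{t}{\lfloor t/2\rfloor}\le t^{-1/2}$.
\end{itemize}

The two lemmas in this section concern only the independent signs $\eta(v)$. The first says that all long intervals around the origin have a small surplus per site.

\begin{lem}\label{lem:max}
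For real $L>0$, let $D_L$ be the supremum of $\eta(I)^+/|I|$ over all finite intervals $I\ni0$ with $|I|\ge L$. Then $\bE[D_L]\le4L^{-1/2}e^{-\eps^2L/4}$.
\end{lem}

\begin{proof}
Fix $a>0$, and put $\lambda=a+\eps$ and $Z_v=\exp(\lambda(\eta(v)+\eps)-\lambda^2/2)$. By Hoeffding's lemma, the products $\prod_{0\le v<n}Z_v$ and $\prod_{-n\le v<0}Z_v$, for $n\ge0$, are supermartingales started at $1$. If $D_L>a$, then some interval $I\ni0$ has $\prod_{v\in I}Z_v\ge e^{\lambda^2|I|/2}\ge e^{\lambda^2L/2}$, so one of the two supermartingales reaches $e^{\lambda^2L/4}$. Ville's inequality gives
\[
\bP[D_L>a]\le2e^{-\lambda^2L/4}\le2e^{-\eps^2L/4}e^{-a^2L/4}.
\]
Now integrate over $a>0$, using $\int_0^\infty e^{-a^2L/4}\,da=\sqrt{\pi/L}\le2L^{-1/2}$.
\end{proof}

The second lemma says that a weighted surplus is often large. Define
\begin{equation}\label{eq:W}
B=\{v\in\bZ:v^2<t\},\qquad\phi(v)=(t-v^2)^+,\qquad W=\sum_{v\in B}\phi(v)\eta(v).
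\end{equation}

\begin{lem}\label{lem:W}
We have $\bE[W^+]\ge|B|\,(t^{3/4}/18-\eps t)$.
\end{lem}

\begin{proof}
Write $B=\{-k,\dots,k\}$, so that $k^2<t$ and $|B|\le3\sqrt t$. The average of $v^2$ over $B$ is $k(k+1)/3\le2t/3$. So the average of $\phi$ over $B$ is at least $t/3$, and that of $\phi^2$ is at least $t^2/9$. If $\eps=0$, then symmetry and Khintchine's inequality give
\[
\bE[W^+]=\tfrac12\,\bE|W|\ge\frac t6\sqrt{\frac{|B|}3}=\frac{t|B|}{6\sqrt{3|B|}}\ge\frac{|B|\,t^{3/4}}{18}.
\]
For general $\eps$, we can obtain $\eta$ from uniform signs by independently changing each $+1$ to $-1$ with probability $\eps$. This lowers $W^+$ by no more than it lowers $W$, which in expectation is $\eps\sum_{v\in B}\phi(v)\le\eps t|B|$.
\end{proof}

\section{Upper bound on $\bE[\tau\wedge t]$}
\label{sec:upper}

We first show that few active cars lie in long blocks.

\begin{lem}\label{lem:long}
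For all $L>0$ we have $\bP[\tau>t,\ |I_t(0)|\ge L]\le\bE[D_L]$.
\end{lem}

The proof is an instance of the mass-transport principle \cite[Chapter 8]{LP}: each active car in a long block spreads a unit of mass evenly over that block.

\begin{proof}
Let $f(v,w)=1/|I_t(v)|$ if $\tau^v>t$, $|I_t(v)|\ge L$ and $w\in I_t(v)$, and let $f(v,w)=0$ otherwise. Translation invariance gives $\bE[f(0,w)]=\bE[f(-w,0)]$, and so
\[
\bP[\tau>t,\ |I_t(0)|\ge L]=\bE\Big[\sum_wf(0,w)\Big]=\bE\Big[\sum_vf(v,0)\Big].
\]
By Lemma~\ref{lem:block}, the last sum equals $\eta(I_t(0))/|I_t(0)|$ if $|I_t(0)|\ge L$, and it is zero otherwise. In both cases it is at most $D_L$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:doubling}]
Let $L=\sqrt t/4$. By Lemma~\ref{lem:long} at time $2t$ and Lemma~\ref{lem:max},
\[
\bP[\tau>2t,\ |I_{2t}(0)|\ge L]\le8\,t^{-1/4}e^{-\eps^2\sqrt t/16}.
\]
Suppose instead that $\tau>2t$ and $|I_{2t}(0)|<L$. By Lemma~\ref{lem:block}, both $X^0_t$ and $X^0_{2t}$ lie in $I_{2t}(0)$, so $|X^0_{2t}-X^0_t|\le L-1$. At most $L$ integers in this range have the parity of $t$, and the increment $X^0_{2t}-X^0_t$ is independent of the event $\{\tau>t\}\in\cF_t$. Hence
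\[
\bP[\tau>2t,\ |I_{2t}(0)|<L]\le\bP[\tau>t]\cdot Lt^{-1/2}=\tfrac14\,\bP[\tau>t].
\]
Adding the two bounds completes the proof.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:critical}]
For later use we allow any $p\le1/2$. Let $R=\sum_{s=1}^t\bP[\tau>s]$. Since $\bP[\tau>s]$ is nonincreasing in $s$, Proposition~\ref{prop:doubling} gives
\[
R\le1+2\sum_{s=1}^t\bP[\tau>2s]\le1+\frac R2+16\sum_{s=1}^ts^{-1/4}e^{-\eps^2\sqrt s/16}.
\]
The summand on the right is decreasing in $s$, and $\bE[\tau\wedge t]=\sum_{s=0}^{t-1}\bP[\tau>s]\le1+R$. Therefore
\begin{equation}\label{eq:upper}
\bE[\tau\wedge t]\le3+32\int_0^ts^{-1/4}e^{-\eps^2\sqrt s/16}\,ds.
\end{equation}
When $\eps=0$ the right-hand side is $3+\frac{128}3t^{3/4}\le46\,t^{3/4}$.
\end{proof}

\section{Lower bound on $\bE[\tau\wedge t]$}
\label{sec:lower}

Recall $B$, $\phi$ and $W$ from \eqref{eq:W}. We show that a weighted surplus must be paid for in driving time.

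\begin{lem}\label{lem:cost}
We have $\bE[W^+]\le2|B|\,\bE[\tau\wedge t]$.
\end{lem}

The only property of the parking rule behind this inequality is that different cars park in different spaces.

\begin{proof}
Let $A=\{v\in B:\eta(v)=1\}$, and put $\sigma^v=\tau^v\wedge t$ and $Y^v=X^v_{\sigma^v}$. For $v\in A$, consider the quantity $t-(Y^v)^2-\sigma^v$. If car $v$ is active at time $t$, then $\sigma^v=t$ and the quantity is at most $0$. Otherwise the car has parked at $Y^v$, and the quantity is at most $\phi(Y^v)$. Each space holds at most one car, and $\phi$ is nonnegative and vanishes outside $B$, so
\[
\sum_{v\in A}\big(t-(Y^v)^2-\sigma^v\big)\le\sum_{w\in B\setminus A}\phi(w).
\]
Optional stopping for the $(\cF_s)$-martingale $(X^v_s)^2-s$ gives $\bE[(Y^v)^2\mid\eta]=v^2+\bE[\sigma^v\mid\eta]$. Taking conditional expectations in the last display and rearranging, we obtain
\[
W=\sum_{v\in A}\phi(v)-\sum_{w\in B\setminus A}\phi(w)\le2\sum_{v\in B}\bE[\sigma^v\mid\eta].
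\]
The right-hand side is nonnegative, so it also bounds $W^+$. By translation invariance its expectation is $2|B|\,\bE[\tau\wedge t]$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:critical}]
Lemmas~\ref{lem:W} and~\ref{lem:cost} give, for every $p\le1/2$,
\begin{equation}\label{eq:lower}
\bE[\tau\wedge t]\ge\frac{t^{3/4}}{36}-\frac{\eps t}2.
\end{equation}
Now take $\eps=0$.
\end{proof}

\section{Subcritical parking on $\bZ$}
\label{sec:sub}

\begin{proof}[Proof of Theorem~\ref{thm:subcritical}]
Here $0<\eps\le1$. Letting $t\to\infty$ in \eqref{eq:upper} and substituting $u=\eps^4s$ gives
\[
\bE[\tau]\le3+32\,\eps^{-3}\int_0^\infty u^{-1/4}e^{-\sqrt u/16}\,du\le C\eps^{-3}.
\]
For the lower bound, suppose that $\eps\le1/36$ and apply \eqref{eq:lower} with $t=\lfloor(36\eps)^{-4}\rfloor$. Then $\eps t\le t^{3/4}/36$, so $\bE[\tau]\ge t^{3/4}/72\ge c\,\eps^{-3}$ for an absolute constant $c>0$.
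\end{proof}

\section{Further questions}
\label{sec:further}

It is conjectured in \cite{PRS} that Theorem~\ref{thm:PRS} extends to walks with bounded steps. Our lower bounds carry over to any step distribution with mean zero and finite variance $\kappa$: the factor $2$ in Lemma~\ref{lem:cost} becomes $1+\kappa$. The upper bounds depend on Lemma~\ref{lem:block}, which fails once cars can jump over a free space. Is there an approximate version of that lemma which would serve instead?

In $\bZ^2$ and $\bZ^3$ the free spaces need not cut the lattice into finite pieces, and our upper bound does not apply. It would be interesting to have a counting proof of the orders $t^{1/2}$ and $t^{1/4}$ established for these lattices in \cite{BP}.

\begin{thebibliography}{99}

\bibitem{BP} A. Bou-Rabee and C. Panagiotis, \emph{Sharpness and critical scaling of parking}, arXiv:2609.02820 (2026).

\bibitem{BP2} A. Bou-Rabee and C. Panagiotis, \emph{Quantitative explosion and percolation of the divisible sandpile}, arXiv:2609.02829 (2026).

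\bibitem{BL} M. Bramson and J. L. Lebowitz, \emph{Asymptotic behavior of densities for two-particle annihilating random walks}, J. Stat. Phys. \textbf{62} (1991), 297--372.

\bibitem{CRS} M. Cabezas, L. T. Rolla and V. Sidoravicius, \emph{Non-equilibrium phase transitions: activated random walks at criticality}, J. Stat. Phys. \textbf{155} (2014); arXiv:1307.4450.

\bibitem{DGJLS} M. Damron, J. Gravner, M. Junge, H. Lyu and D. Sivakoff, \emph{Parking on transitive unimodular graphs}, Ann. Appl. Probab. \textbf{29} (2019), 2089--2113.

\bibitem{DLS} M. Damron, H. Lyu and D. Sivakoff, \emph{Stretched exponential decay for subcritical parking times on $\bZ^d$}, arXiv:2008.05072 (2020).

\bibitem{JJLS} T. Johnson, M. Junge, H. Lyu and D. Sivakoff, \emph{Particle density in diffusion-limited annihilating systems}, Ann. Probab. \textbf{51} (2023), no.~6; arXiv:2005.06018.

\bibitem{KW} A. G. Konheim and B. Weiss, \emph{An occupancy discipline and applications}, SIAM J. Appl. Math. \textbf{14} (1966), 1266--1274.

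\bibitem{LevP} L. Levine and Y. Peres, \emph{Strong spherical asymptotics for rotor-router aggregation and the divisible sandpile}, Potential Anal. \textbf{30} (2009), 1--27.

\bibitem{LP} R. Lyons and Y. Peres, \emph{Probability on Trees and Networks}, Cambridge University Press, 2016.

\bibitem{PRS} M. Przykucki, A. Roberts and A. Scott, \emph{Parking on the integers}, Ann. Appl. Probab. \textbf{33} (2023), doi:10.1214/22-AAP1836; arXiv:1907.09437.

\end{thebibliography}

\end{document}
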